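\documentclass[a4paper,twoside,11pt,reqno]{amsart}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\real}{\mathbb{R}}
\newcommand{\dd}{\textnormal{d}}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\vv}{\mathbf{v}}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\title{Sharp $\ell_p$--$\ell_q$ inequalities for zero-sum vectors: all pairs of exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $d\ge3$ and $0<p<q\le\infty$. We determine the maximum and the minimum of $\|x\|_q/\|x\|_p$ over the nonzero vectors $x\in\real^d$ with zero sum. When one exponent equals $2$, the maximum is given by the Holevo--Utkin conjecture, proved by Zhang and by Arulandu. We show that it equals
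\[
\max\left\{2^{1/q-1/p},\ \frac{\bigl((d-1)^q+d-1\bigr)^{1/q}}{\bigl((d-1)^p+d-1\bigr)^{1/p}}\right\}
\]
whenever $p\le2$, or $q\ge4$, or $d\ge7$. In each dimension $3\le d\le6$ this formula fails for some $2<p<q<4$, and the correct one involves a third vector, given by the smallest root of an explicit equation. The minimum has a parallel description. For finite $q$ we also find all optimizers.
\end{abstract}

\maketitle

\section{Introduction}

Write $\|x\|_p=(\sum_i|x_i|^p)^{1/p}$ and $\|x\|_\infty=\max_i|x_i|$ for $x\in\real^d$. If $0<p<q\le\infty$, then
\[
d^{1/q-1/p}\|x\|_p\le\|x\|_q\le\|x\|_p,
\]
and both bounds are attained. This paper finds the best constants under the condition $\sum_ix_i=0$. Throughout, $d\ge3$ and
\[
V_d:=\Bigl\{x\in\real^d\setminus\{0\}:\sum_ix_i=0\Bigr\},\qquad
M_d(p,q):=\max_{x\in V_d}\frac{\|x\|_q}{\|x\|_p},\qquad
m_d(p,q):=\min_{x\in V_d}\frac{\|x\|_q}{\|x\|_p}.
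\]

Holevo and Utkin \cite{HU25,HU26} met this problem while studying the accessible information of quantum pyramids. They conjectured that, if $p=2$ or $q=2$, then $M_d(p,q)$ is attained at one of the vectors
\begin{equation}\label{eq:two}
(1,-1,0,\dots,0),\qquad(d-1,-1,\dots,-1),
\end{equation}
and they proved it for $d=3$. Zhang \cite{Z26} proved the conjecture for all $d\ge4$, and Arulandu \cite{Ar26} gave another proof. A few further pairs follow from this result. For example, the bound $M_d(p,q)\le M_d(p,2)M_d(2,q)$ for $p<2<q$ is sharp exactly when the two factors have a common maximizer. The case $(p,q)=(2,4)$ concerns the sample kurtosis; see \cite{D87} for the maximum and \cite[Section 5]{BP25} for an equivalent form of the minimum.

We treat all pairs $(p,q)$. It turns out that the vectors \eqref{eq:two} suffice for every pair if and only if $d\ge7$. Both the maximum and the minimum are governed by the function
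\[
\Psi_\ell(w):=\frac{\bigl((1+\ell w)^q+1+\ell w^q\bigr)^{1/q}}{\bigl((1+\ell w)^p+1+\ell w^p\bigr)^{1/p}},\qquad 0\le w\le1,\quad \ell>0,
\]
whose numerator is $1+\ell w$ if $q=\infty$. The ratio $\|x\|_q/\|x\|_p$ equals $\Psi_{d-2}(w)$ at
\[
\uu(w):=(1+(d-2)w,-1,-w,\dots,-w),
\]
and $w=0,1$ give the vectors \eqref{eq:two}. If $d=2k+1$, the ratio equals $k^{1/q-1/p}\Psi_{1/k}(w)$ at
\[
\vv(w):=\Bigl(\underbrace{1+\tfrac wk,\dots,1+\tfrac wk}_{k\text{ times}},\underbrace{-1,\dots,-1}_{k\text{ times}},-w\Bigr).
\]
For $1<p<q<\infty$, we will see that the critical points of $\Psi_\ell$ are the roots of
\begin{equation}\label{eq:crit}
\frac{1+(1+\ell w)^{p-1}}{1-w^{p-1}}=\frac{1+(1+\ell w)^{q-1}}{1-w^{q-1}},\qquad0<w<1,
\end{equation}
and that there are at most two of them unless $(\ell,p,q)=(1,2,4)$. Outside that case, let $w_\ell$ be the smallest root, with $w_\ell:=1$ if there is none. Finally, put $\omega(r):=(2^r+2)/(r-1)$.

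\begin{theorem}\label{thm:max}
Let $0<p<q\le\infty$ and $\Psi=\Psi_{d-2}$.
\begin{enumerate}
\item If $p\le2$, then $M_d(p,q)=\max\{\Psi(0),\Psi(1)\}$. If $p\le1$, this equals $\Psi(0)$.
\item If $p\ge2$, and $d\ge7$ or $q\ge4$, then $M_d(p,q)=\Psi(1)$.
\item In the remaining range $3\le d\le6$, $2<p<q<4$,
\[
M_d(p,q)=\max\{\Psi(w_{d-2}),\Psi(1)\}.
\]
In each of these dimensions, $M_d(p,q)>\max\{\Psi(0),\Psi(1)\}$ whenever $q$ is close enough to $2$. For $d=3$, this strict inequality holds if and only if $\omega(q)<\omega(p)$.
\end{enumerate}
If $q<\infty$ and $(d,p,q)\ne(3,2,4)$, every maximizer is a multiple of a permutation of $\uu(w)$, where $w$ is one of the points in the corresponding formula.
\end{theorem}

For instance, neither vector in \eqref{eq:two} is a maximizer for $(d,p,q)=(3,5/2,3)$.

If $d$ is even, then $m_d(p,q)=d^{1/q-1/p}$, as the vector $(1,-1,\dots,1,-1)$ shows. In odd dimensions the answer is as follows.

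\begin{theorem}\label{thm:min}
Let $d=2k+1$, $0<p<q\le\infty$ and $\Psi=k^{1/q-1/p}\Psi_{1/k}$.
\begin{enumerate}
\item If $p\le1$, or if $p\le2$ and $q\le4$, then $m_d(p,q)=\Psi(1)$.
\item If $p\ge2$ or $q=\infty$, then $m_d(p,q)=\min\{\Psi(0),\Psi(1)\}$.
\item In the remaining range $1<p<2$, $4<q<\infty$,
\[
m_d(p,q)=\min\{\Psi(w_{1/k}),\Psi(1)\}.
\]
For fixed $d$ and $p$, we have $m_d(p,q)<\min\{\Psi(0),\Psi(1)\}$ for all large finite $q$. For $d=3$, this strict inequality holds if and only if $\omega(q)>\omega(p)$.
\end{enumerate}
If $q<\infty$ and $(d,p,q)\ne(3,2,4)$, every minimizer is a multiple of a permutation of $\vv(w)$, where $w$ is one of the points in the corresponding formula.
\end{theorem}

In part (3) of either theorem with $d\ge4$, one has to compare the two values; we do not have a closed form for the set of exponents where they agree.

The proofs do not use the known case of the exponent $2$, but they share its first step. The reduction to three distinct values is due to Holevo and Utkin \cite{HU26}. The use of second variations to fix the multiplicities, the family $\uu(w)$ and the function $\Psi$ (with one exponent $2$) come from Zhang \cite{Z26}. Arulandu \cite{Ar26} uses instead the related equal variable method \cite{C07}.

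The new ingredient is the one-dimensional analysis, which is a single argument for all $1<p<q<\infty$ and $\ell>0$. We parametrize \eqref{eq:crit} by the three positive roots of $z^\kappa-z=\pm\lambda$, where $\kappa=(q-1)/(p-1)$. Everything then depends on the monotonicity of one function of $\lambda$. Lagrange inversion writes this function as the difference of two Riemann sums of the same completely monotone function, with steps $2$ and $\kappa-1$, and these sums can be compared directly. The closest earlier statement we know is Arulandu's inequality between branches of the Lambert function \cite{Ar26}, which concerns the limiting equation $z\log z=\pm\lambda$.

\subsection*{Entropies}
For $x\in V_d$ and $r>0$, let $P_{x,r}:=(|x_i|^r/\|x\|_r^r)_i$. The R\'enyi entropy of order $\alpha\ne1$ of this probability vector is
\[
H_\alpha(P_{x,r})=\frac{\alpha r}{1-\alpha}\log\frac{\|x\|_{\alpha r}}{\|x\|_r},
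\]
so the two theorems give its exact range. As $\alpha\downarrow1$, $H_\alpha$ converges to the Shannon entropy $H$ uniformly on the simplex, and we obtain the following. The case $r=2$ of the first formula is in \cite{Z26,Ar26}.

\begin{corollary}
If $r\le2$ or $d\ge7$, then $\min_{x\in V_d}H(P_{x,r})=\min\{\log2,H(P_{\uu(1),r})\}$. If $d$ is odd, then
\[
\max_{x\in V_d}H(P_{x,2})=\log d-\frac1d\log\frac{d+1}{d-1}.
\]
\end{corollary}

\subsection*{Normed spaces and weights}
Our upper bound uses the zero sum only through the triangle inequality. Hence $M_d(p,q)$ remains the best constant when the coordinates are complex, or lie in any nonzero normed space $X$. The reduction to one variable also works for nonuniform weights.

\begin{theorem}\label{thm:weights}
Let $1\le p<q\le\infty$ and $0<\pi_1\le\dots\le\pi_d$. The supremum of $\|x\|_{L_q(\pi;X)}/\|x\|_{L_p(\pi;X)}$ over the nonzero $x\in X^d$ with $\sum_i\pi_ix_i=0$ equals the maximum of the same ratio over the real vectors
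\begin{equation}\label{eq:weighted}
\Bigl(\frac{\pi_2+(\pi_3+\dots+\pi_d)w}{\pi_1},-1,-w,\dots,-w\Bigr),\qquad0\le w\le1.
\end{equation}
In particular, on a finite probability space with at least three atoms, the best constant for mean-zero functions depends only on the masses of the two smallest atoms.
\end{theorem}

\subsection*{Organization}
Section~\ref{sec:small} settles the case $p\le1$ and sets up the perturbations that we use. Section~\ref{sec:reduction} reduces the case $p>1$ to one variable and proves Theorem~\ref{thm:weights}. Section~\ref{sec:onevar} contains the analysis of $\Psi_\ell$, and Section~\ref{sec:final} completes the proofs.

\section{Proof of the main theorems: $0<p\le1$}\label{sec:small}

The maximum is elementary in this range, as in \cite[Section 2]{Z26}.

\begin{proof}[Proof of Theorem~\ref{thm:max} for $p\le1$]
Let $y_1\ge\dots\ge y_d$ be the moduli of the coordinates. Since $y_1\le y_2+\dots+y_d$ and $t\mapsto t^p$ is subadditive, $\|y\|_p^p\ge2y_1^p$. This is the required bound for $q=\infty$. For $q<\infty$,
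\[
\|y\|_q^q\le y_1^{q-p}\|y\|_p^p\le2^{1-q/p}\|y\|_p^q.
\]
Equality holds exactly when $y=(y_1,y_1,0,\dots,0)$.
\end{proof}

For the other cases we work with the vector of moduli. Let $0<p<q<\infty$, fix weights $\pi_i>0$, and put
\[
R(y):=\frac{(\sum_i\pi_iy_i^q)^{1/q}}{(\sum_i\pi_iy_i^p)^{1/p}},\qquad y\in\mathcal O:=[0,\infty)^d\setminus\{0\}.
\]
In Theorems~\ref{thm:max} and~\ref{thm:min} all weights equal $1$. We call $y$ \emph{normalized} if the two sums have the same value $S$; this can be arranged by scaling. Put
\[
f(t):=t^{q-1}-t^{p-1}\quad(t>0),\qquad f(0):=f(0+)\in[-\infty,0].
\]
For $t>0$, $f(t)$ has the sign of $t-1$. At a normalized $y$ with $y_i>0$,
\begin{equation}\label{eq:partial}
\partial_i\log R=\pi_if(y_i)/S.
\end{equation}
If $y_j>0$, the \emph{transfer from $j$ to $i$} is the path $y+\varepsilon(e_i/\pi_i-e_j/\pi_j)$, $\varepsilon\ge0$. It preserves $\sum_i\pi_iy_i$. Along it, at $\varepsilon=0$,
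\begin{equation}\label{eq:transfer}
(\log R)'=\frac{f(y_i)-f(y_j)}S,\qquad
(\log R)''=\Bigl(\frac1{\pi_i}+\frac1{\pi_j}\Bigr)\frac{f'(y_i)}S\quad\text{if }y_i=y_j.
\end{equation}
For the second formula, note that both sums in $R$ have zero first derivative when $y_i=y_j$.

\begin{lemma}\label{lem:local}
A local maximizer of $R$ on $\mathcal O$ has only one nonzero coordinate. A local minimizer is a constant vector.
\end{lemma}

\begin{proof}
By \eqref{eq:partial}, all nonzero coordinates of a normalized local extremizer $y$ equal $1$. By H\"older's inequality, any vector with the same support that is not a multiple of $y$ has a larger value of $R$. So $y$ is not a local maximizer if its support has two or more elements. If $y_i=0$ for some $i$, replacing $y_i$ by $\varepsilon$ changes $\log R$ by $-\pi_i\varepsilon^p/(pS)+o(\varepsilon^p)$, so $y$ is not a local minimizer.
\end{proof}

Now let $d=2k+1$ and $\pi_i=1$. Let $\mathcal Q$ be the set of $y\in\mathcal O$ whose $k$ largest coordinates add up to at least $\frac12\sum_iy_i$. A vector $x\in V_d$ has at most $k$ positive coordinates or at most $k$ negative ones, so $|x|:=(|x_i|)_i\in\mathcal Q$. By homogeneity and compactness, $R$ attains its minimum on $\mathcal Q$.

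\begin{lemma}\label{lem:blocks}
Let $y_1\ge\dots\ge y_d$ be a normalized minimizer of $R$ on $\mathcal Q$. Then
\begin{equation}\label{eq:blocks}
y_1+\dots+y_k=y_{k+1}+\dots+y_d,\qquad y_k\ge1\ge y_{k+1}>0.
\end{equation}
Moreover, $m_d(p,q)=R(y)$, and the minimizers in $V_d$ are the nonzero multiples of the permutations of $(y_1,\dots,y_k,-y_{k+1},\dots,-y_d)$, for such $y$.
\end{lemma}

\begin{proof}
Constant vectors are not in $\mathcal Q$. By Lemma~\ref{lem:local}, the inequality defining $\mathcal Q$ is therefore an equality at $y$. This is the identity in \eqref{eq:blocks}, and it implies $y_{k+1}>0$. Increasing $y_k$ or decreasing $y_{k+1}$ keeps us in $\mathcal Q$, so \eqref{eq:partial} gives $f(y_k)\ge0\ge f(y_{k+1})$. This proves \eqref{eq:blocks}.

The displayed signed vector lies in $V_d$, so $m_d(p,q)=R(y)$. Suppose that $x\in V_d$ and $|x|=y$. For one of the two signs, the coordinates of that sign number at most $k$, and their moduli add up to $y_1+\dots+y_k$. These moduli must then be $y_1,\dots,y_k$.
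\end{proof}

We call $\{1,\dots,k\}$ and $\{k+1,\dots,d\}$ the first and second \emph{block}. By \eqref{eq:blocks}, a small transfer within a block stays in $\mathcal Q$.

\begin{proof}[Proof of Theorem~\ref{thm:min} for $p\le1$]
Let $q<\infty$. The derivative
\[
f'(t)=t^{p-2}\bigl((q-1)t^{q-p}+1-p\bigr)
\]
is positive on $(0,2]$. This is clear for $q\ge1$. For $q<1$ it follows from
\[
2^{q-p}\le1+(q-p)<1+\frac{q-p}{1-q}=\frac{1-p}{1-q}.
\]
Take $y$ as in Lemma~\ref{lem:blocks}. If two coordinates in one block are different and lie in $[0,2]$, the transfer from the larger to the smaller decreases $R$, by \eqref{eq:transfer}. Hence $y$ is constant on the second block. By \eqref{eq:blocks}, $y_1\le(k+1)-(k-1)=2$, so $y$ is also constant on the first block. Thus $y$ is a multiple of $|\vv(1)|$. The value for $q=\infty$ follows by letting $q\to\infty$.
\end{proof}

\section{Reduction to one variable: $p>1$}\label{sec:reduction}

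Let $1<p<q<\infty$. Now $f(0)=0$, and there is $t_*\in(0,1)$ such that $f'<0$ on $(0,t_*)$ and $f'>0$ on $(t_*,\infty)$.

We will use Descartes' rule of signs for exponential sums \cite[Part V, Chapter 1]{PS}: if $a_1>\dots>a_n>0$ and the $c_i$ are nonzero, the number of real zeros of $r\mapsto\sum_ic_ia_i^r$, counted with multiplicity, is at most the number of sign changes in $(c_1,\dots,c_n)$.

Let $\pi_1\le\dots\le\pi_d$ and
\[
\mathcal P:=\Bigl\{y\in\mathcal O:\ 2\max_i\pi_iy_i\le\sum_i\pi_iy_i\Bigr\}.
\]
If $x\in X^d$ is nonzero and $\sum_i\pi_ix_i=0$, then $(\|x_i\|)_i\in\mathcal P$ by the triangle inequality.

\begin{lemma}\label{lem:maxshape}
Up to scaling and a permutation of indices with equal weights, every maximizer of $R$ on $\mathcal P$ is the vector of moduli of a vector \eqref{eq:weighted}.
\end{lemma}

\begin{proof}
Let $y$ be a normalized maximizer. Call an index $i$ \emph{tight} if $\pi_iy_i=\sum_{j\ne i}\pi_jy_j$. Each vector in $\mathcal P$ has at least two nonzero coordinates. So, by Lemma~\ref{lem:local}, every maximizer has a tight index.

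\emph{Step 1: we may assume $y_1\ge\dots\ge y_d$.} This is trivial for equal weights. In general, it suffices to exclude $\pi_j>\pi_i$ together with $y_j>y_i$. Suppose that both hold, and consider
\[
E(r):=\pi_i\xi^r-\pi_jy_j^r+\pi_j\eta^r-\pi_iy_i^r.
\]
Define $\xi$ as a function of $\eta$ by $E(p)=0$. For $\eta=y_i$ we have $\xi>y_j$. As $\eta$ increases, $\xi$ decreases, and it reaches $y_j$ at some $\eta_1\in(y_i,y_j)$. Strict convexity of $t\mapsto t^{q/p}$ gives $E(q)>0$ for $\eta=y_i$ and $E(q)<0$ for $\eta=\eta_1$. Hence there are $\xi>y_j>\eta>y_i$ with $E(p)=E(q)=0$.

If $y_i>0$, then $E$ has four terms and also vanishes at $0$. If $y_i=0$, it has three terms. In both cases Descartes' rule shows that $p$ and $q$ are simple zeros and are the only positive zeros. Since $E(r)>0$ for large $r$, we get $E(1)>0$.

Obtain $y'$ from $y$ by putting $y_i'=\xi$ and $y_j'=\eta$. Then $R(y')=R(y)$. From $E(p)=0$ we get $\pi_i\xi^p<\pi_jy_j^p$, and hence $\pi_i\xi<\pi_jy_j$ because $\xi>y_j$. Also $\pi_j\eta<\pi_jy_j$. Therefore
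\[
2\max_n\pi_ny_n'\le2\max_n\pi_ny_n\le\sum_n\pi_ny_n<\sum_n\pi_ny_n'.
\]
So $y'$ is a maximizer with no tight index, which is impossible.

\emph{Step 2: the other coordinates.} Let $i$ be tight. Small transfers between the other indices keep $i$ tight, and so stay in $\mathcal P$. Let $b\ge c$ be the two largest entries of $(y_j)_{j\ne i}$, and suppose $c>0$. Transfers in both directions give $f(b)=f(c)$. If $c>t_*$, then $b=c$ and the second derivative in \eqref{eq:transfer} is positive, which is impossible. So $c\le t_*$. If some $j\ne i$ had $y_j<c$, then $f(y_j)>f(c)$, and the transfer from the coordinate $c$ to $y_j$ would increase $R$. Thus $(y_j)_{j\ne i}=(b,c,\dots,c)$. This is also true if $c=0$.

\emph{Step 3: the index $1$ is tight.} If $c=0$, the nonzero coordinates are $y_1$ and $y_2$, and both indices are tight. If $c>0$, then $i$ is the only tight index, so we may decrease $y_i$ slightly within $\mathcal P$. By \eqref{eq:partial}, $y_i\ge1$. On the other hand, $f(b)=f(c)<0$ gives $b<1$. Hence $i=1$.

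Dividing $y$ by $y_2$ now gives the claimed form.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:weights}]
For $1<p<q<\infty$, Lemma~\ref{lem:maxshape} gives the upper bound. It is attained because the vectors \eqref{eq:weighted} have weighted sum zero and $X$ contains a real line. The cases $p=1$ and $q=\infty$ follow by continuity.
\end{proof}

For the minimum, let $d=2k+1$ and $\pi_i=1$.

\begin{lemma}\label{lem:minshape}
Every $y$ as in Lemma~\ref{lem:blocks} is a multiple of $|\vv(w)|$ for some $w\in[0,1]$.
\end{lemma}

\begin{proof}
If $y_d=0$, then \eqref{eq:blocks} and the ordering force $y_1=\dots=y_{2k}$, which is the case $w=0$. Let $y_d>0$. By \eqref{eq:transfer}, $f(y_i)$ is constant on each block. Since $f$ is injective on $[1,\infty)$, we get $y_1=\dots=y_k$. If $y_{2k}<t_*$, then $y_d=y_{2k}$ and the second derivative in \eqref{eq:transfer} is negative, which is impossible. Hence $y_{k+1},\dots,y_{2k}$ lie in $[t_*,\infty)$, where $f$ is injective, and they are equal. Take $w=y_d/y_{2k}$.
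\end{proof}

\section{The one-dimensional analysis}\label{sec:onevar}

In this section $1<p<q<\infty$ and $\ell>0$. Put
\[
\sigma:=\frac1{p-1},\qquad\kappa:=\frac{q-1}{p-1},\qquad h:=\kappa-1,\qquad\phi(z):=z^\kappa-z\quad(z\ge0).
\]
The function $\phi$ attains its minimum $-\lambda_*$ at $z_*$, where
\[
z_*=\kappa^{-1/h},\qquad\lambda_*=\frac h\kappa\,\kappa^{-1/h}.
\]
For $0<\lambda<\lambda_*$, define $0<C<z_*<B<1<A$ by
\[
\phi(A)=\lambda,\qquad\phi(B)=\phi(C)=-\lambda.
\]
These are real-analytic functions of $\lambda$. They extend continuously to $\lambda_*$, where $B=C=z_*$. The map $\lambda\mapsto w:=(C/B)^\sigma$ is an increasing bijection from $(0,\lambda_*)$ onto $(0,1)$. Our first lemma expresses the sign of $\Psi_\ell'$ through a function that does not depend on $\ell$, namely
\[
\Lambda(\lambda):=\frac{A^\sigma-B^\sigma}{C^\sigma}.
\]

\begin{lemma}\label{lem:sign}
The critical points of $\Psi_\ell$ in $(0,1)$ are the roots of \eqref{eq:crit}, and
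\[
\sgn\Psi_\ell'(w)=\sgn\bigl(\ell-\Lambda(\lambda)\bigr).
\]
Moreover, $\sgn(\Lambda(\lambda_*)-1)=\sgn(\omega(p)-\omega(q))$.
\end{lemma}

\begin{proof}
Write $a=1+\ell w$ and $J_r=(1+a^{r-1})/(1-w^{r-1})>1$ for $r>1$. Since
\[
a^r+1+\ell w^r=a(a^{r-1}+w^{r-1})+1-w^{r-1},
\]
we have
\[
\frac{\dd}{\dd w}\,\frac1r\log(a^r+1+\ell w^r)=\frac{\ell}{a+(J_r-1)^{-1}}.
\]
So $\Psi_\ell'$ has the sign of $J_q-J_p$, which gives the first claim. Put $Z=Ba^{p-1}$. Using $w^{p-1}=C/B$ and $B^\kappa-C^\kappa=B-C$, we find
\[
J_q-J_p=\frac{B^\kappa+Z^\kappa}{B^\kappa-C^\kappa}-\frac{B+Z}{B-C}=\frac{\phi(Z)-\lambda}{B-C}.
\]
This has the sign of $Z-A$, and hence of $Z^\sigma-A^\sigma=B^\sigma+\ell C^\sigma-A^\sigma=C^\sigma(\ell-\Lambda)$.

Finally, $\Lambda(\lambda_*)-1$ has the sign of $A(\lambda_*)-2^{p-1}z_*$, which is the sign of
\[
\lambda_*-\phi(2^{p-1}z_*)=z_*\Bigl(1+2^{p-1}-\frac{1+2^{q-1}}\kappa\Bigr)=\frac{(p-1)z_*}2\bigl(\omega(p)-\omega(q)\bigr).\qedhere
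\]
\end{proof}

Let a dot denote $\lambda\frac{\dd}{\dd\lambda}$, and put $\alpha=\dot A/A$, $\beta=\dot B/B$, $\gamma=\dot C/C$. Each $Z\in\{A,B,C\}$ satisfies $\phi'(Z)\dot Z=\phi(Z)$. Hence $\zeta=\dot Z/Z$ satisfies
\begin{equation}\label{eq:zeta}
\zeta=\frac{Z^h-1}{\kappa Z^h-1},\qquad
1-\kappa\zeta=\frac h{\kappa Z^h-1},\qquad
\dot\zeta=\frac{h^2Z^h\zeta}{(\kappa Z^h-1)^2}=\zeta(\zeta-1)(\kappa\zeta-1).
\end{equation}
In particular, $\beta<0<\alpha<1<\gamma$, and $(\alpha,\beta,\gamma)\to(0,0,1)$ as $\lambda\to0$. The next lemma is the key step.

\begin{lemma}\label{lem:key}
The function $T:=\kappa+1-\kappa(\alpha+\beta+\gamma)$ satisfies $T(0+)=1$. On $(0,\lambda_*)$ it is strictly decreasing if $\kappa<3$, constant if $\kappa=3$, and strictly increasing if $\kappa>3$.
\end{lemma}

\begin{proof}
We use two known facts. The first is a case of Lagrange inversion \cite[Section 5.4]{GKP}: if $\nu$ is real and $Y(t)$ is the solution of $Y=1+tY^\nu$ that is analytic near $t=0$ with $Y(0)=1$, then for small $|t|$,
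\begin{equation}\label{eq:lagrange}
\frac1{1-\nu+\nu/Y}=\sum_{j\ge0}\binom{\nu j}jt^j.
\end{equation}
The second goes back to Alzer \cite{Al18}, and we quote it in the form given by Ouimet \cite{O18}: for $c_1,c_2>0$ and $\tau\in(0,1)$, the function
\[
z\mapsto\frac{\Gamma(1+(c_1+c_2)z)}{\Gamma(1+c_1z)\Gamma(1+c_2z)}\,\tau^{c_1z}(1-\tau)^{c_2z}
\]
is completely monotone on $(0,\infty)$.

Set
\[
G(z):=\frac{\Gamma(1+z+z/h)}{\Gamma(1+z)\Gamma(1+z/h)}.
\]
The choice $c_1=1$, $c_2=1/h$, $\tau=h/\kappa$ shows that $G(z)\lambda_*^z$ is completely monotone. It tends to $1$ as $z\to0$. By Bernstein's theorem, there is a probability measure $\mu$ on $[0,\infty)$ such that
\begin{equation}\label{eq:bernstein}
G(z)\lambda_*^z=\int e^{-z\theta}\,\dd\mu(\theta),\qquad z\ge0.
\end{equation}

The equations defining $A,B,C$ all take the form $Y=1+tY^\nu$, with $(Y,t,\nu)$ equal to
\[
(A^{-h},-\lambda,\kappa/h),\qquad(B^{-h},\lambda,\kappa/h),\qquad(C/\lambda,\lambda^h,\kappa),
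\]
respectively. In the last case $1/Y=1-C^h$. Also, $\binom{\kappa j/h}j=G(j)$ and $\binom{\kappa j}j=G(hj)$. Thus \eqref{eq:zeta} and \eqref{eq:lagrange} give, for small $\lambda$,
\[
1-\kappa\alpha=\sum_{j\ge0}G(j)(-\lambda)^j,\qquad
1-\kappa\beta=\sum_{j\ge0}G(j)\lambda^j,\qquad
1-\kappa\gamma=-h\sum_{j\ge0}G(hj)\lambda^{hj}.
\]
By \eqref{eq:bernstein}, these series converge for $\lambda<\lambda_*$. By analyticity, the identities hold on all of $(0,\lambda_*)$. Adding them, we obtain
\[
T=1+2\sum_{j\ge1}G(2j)\lambda^{2j}-h\sum_{j\ge1}G(hj)\lambda^{hj}.
\]
Now differentiate termwise and insert \eqref{eq:bernstein}. With $\xi=\theta+\log(\lambda_*/\lambda)>0$, this gives
\[
\dot T=\int\bigl(K(2,\xi)-K(h,\xi)\bigr)\,\dd\mu(\theta),\qquad
K(c,\xi):=c^2\sum_{j\ge1}je^{-cj\xi}=\Bigl(\frac{c/2}{\sinh(c\xi/2)}\Bigr)^2.
\]
The function $K(c,\xi)$ is strictly decreasing in $c>0$. Therefore $\dot T$ has the sign of $h-2=\kappa-3$.
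\end{proof}

This determines the shape of $\Lambda$.

\begin{lemma}\label{lem:shape}
We have $\Lambda(0+)=0$ if $\sigma<1$, and $\Lambda(0+)=\infty$ if $\sigma>1$. If $(\sigma,\kappa)=(1,3)$, then $\Lambda\equiv1$. Otherwise, one of the following holds on $(0,\lambda_*]$.
\begin{enumerate}
\item[(i)] $\sigma\ge1$, $\kappa\le3$, and $\Lambda$ is strictly decreasing and greater than $1$.
\item[(ii)] $\sigma\le1$, $\kappa\ge3$, and $\Lambda$ is strictly increasing and less than $1$.
\item[(iii)] $\sigma<1$, $\kappa<3$, and $\Lambda$ is strictly increasing on some interval $(0,\lambda_0]$. Either $\lambda_0=\lambda_*$, or $\Lambda$ is strictly decreasing and greater than $1$ on $[\lambda_0,\lambda_*]$.
\item[(iv)] $\sigma>1$, $\kappa>3$, and $\Lambda$ is strictly decreasing on some interval $(0,\lambda_0]$. Either $\lambda_0=\lambda_*$, or $\Lambda$ is strictly increasing and less than $1$ on $[\lambda_0,\lambda_*]$.
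\end{enumerate}
\end{lemma}

\begin{proof}
As $\lambda\to0$, we have $A=1+\lambda/h+O(\lambda^2)$, $B=1-\lambda/h+O(\lambda^2)$ and $C\sim\lambda$. So $\Lambda\sim(2\sigma/h)\lambda^{1-\sigma}$, which gives the first claim. Next,
\[
\dot\Lambda=\sigma C^{-\sigma}\bigl((\gamma-\beta)B^\sigma-(\gamma-\alpha)A^\sigma\bigr)
\]
has the sign of
\[
\Theta:=\log\frac{\gamma-\beta}{\gamma-\alpha}-\sigma\log\frac AB.
\]
Let $F(\zeta)=\kappa\zeta^3-(\kappa+1)\zeta^2+\zeta$. By \eqref{eq:zeta},
\[
\dot\Theta=\frac{F(\gamma)-F(\beta)}{\gamma-\beta}-\frac{F(\gamma)-F(\alpha)}{\gamma-\alpha}-\sigma(\alpha-\beta)=(\alpha-\beta)(T-\sigma).
\]
Thus $\dot\Theta$ has the sign of $T-\sigma$. Clearly $\Theta(0+)=0$. As $\lambda\to\lambda_*$, we have $\gamma\to\infty$, and $\beta/\gamma=C\phi'(C)/(B\phi'(B))\to-1$ because $\phi''(z_*)>0$. Consequently,
\begin{equation}\label{eq:end}
\Theta(\lambda_*-)=\log2-\sigma\log\frac{A(\lambda_*)}{z_*}=\log\frac2{1+\Lambda(\lambda_*)}.
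\end{equation}

We now apply Lemma~\ref{lem:key}. If $(\sigma,\kappa)=(1,3)$, then $\Theta\equiv0$, and so $\Lambda\equiv1$ by \eqref{eq:end}. Exclude this case.

If $\sigma\ge1$ and $\kappa\le3$, then $T<\sigma$, so $\Theta$ decreases strictly from $0$. Hence $\Lambda$ is strictly decreasing, and $\Lambda(\lambda_*)>1$ by \eqref{eq:end}. This is (i).

If $\sigma<1$ and $\kappa<3$, then $T-\sigma$ is strictly decreasing and is positive near $0$. So $\Theta$ first increases from $0$ and then possibly decreases. Either $\Theta>0$ on $(0,\lambda_*)$, or $\Theta$ changes sign exactly once, at some $\lambda_0$, and $\Theta(\lambda_*-)<0$. In the second case $\Lambda(\lambda_*)>1$ by \eqref{eq:end}. This is (iii).

The same two arguments with all signs reversed give (ii) and (iv).
\end{proof}

We translate this back to $\Psi_\ell$. Note that $\sigma<1$ means $p>2$, and that $(\sigma,\kappa)=(1,3)$ means $(p,q)=(2,4)$.

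\begin{proposition}\label{prop:onevar}
If $(\ell,p,q)=(1,2,4)$, then $\Psi_\ell$ is constant. Otherwise, $\Psi_\ell$ has at most two critical points in $(0,1)$, and the following hold.
\begin{enumerate}
\item If $p\ne2$, then $\Psi_\ell'(w)$ has the sign of $p-2$ for small $w>0$.
\item If $\ell\ge1$ and $w\in(0,1)$ is a local maximizer, then $p>2$ and $w=w_\ell$.
\item If $\ell\le1$ and $w\in(0,1)$ is a local minimizer, then $p<2$ and $w=w_\ell$.
\item If $\ell\le1$, $p\le2$ and $q\le4$, then $\Psi_\ell$ is strictly decreasing.
\item If $p\ne2$, then $\Psi_1$ has a critical point in $(0,1)$ if and only if $(p-2)(\omega(p)-\omega(q))>0$. This point is then unique, and $\Psi_1'$ changes sign there.
\end{enumerate}
\end{proposition}

\begin{proof}
We use Lemmas~\ref{lem:sign} and~\ref{lem:shape}. For $(p,q)=(2,4)$, the derivative $\Psi_\ell'$ has the sign of $\ell-1$ everywhere, and all claims follow. Otherwise $\Lambda$ has at most two intervals of strict monotonicity, so $\Lambda=\ell$ has at most two roots. Part (1) follows from the value of $\Lambda(0+)$.

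At an interior local maximizer, $\Lambda$ crosses the level $\ell$ upwards. For $\ell\ge1$ this is possible only in case (iii), on $(0,\lambda_0)$, and the crossing is then the first root. Likewise, a downward crossing of a level $\ell\le1$ is possible only in case (iv), on $(0,\lambda_0)$. This proves (2) and (3).

For (4), it suffices to show that $\Lambda>1$. We are in case (i) or (iv), and only (iv), where $p<2$, needs an argument. The function $\omega$ is strictly log-convex on $(1,\infty)$, and $\omega(2)=\omega(4)=6$. So it is strictly decreasing on $(1,2]$ and at most $6$ on $[2,4]$. Hence $\omega(q)<\omega(p)$, that is, $\Lambda(\lambda_*)>1$. This forces $\lambda_0=\lambda_*$, and thus $\Lambda>1$.

For (5), let first $p>2$. Then $\Lambda(0+)=0$ and we are in case (ii) or (iii). So $\Lambda=1$ has a root in $(0,\lambda_*)$ if and only if $\Lambda(\lambda_*)>1$, and the root is unique and is a crossing. For $p<2$, cases (i) and (iv) give the same conclusion with $\Lambda(\lambda_*)<1$. It remains to apply the last claim of Lemma~\ref{lem:sign}.
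\end{proof}

\section{Proof of the main theorems: $p>1$}\label{sec:final}

We need one more lemma. It says that once the endpoint $w=1$ is a maximizer, it remains so for larger exponents.

\begin{lemma}\label{lem:monotone}
Let $0\le w<1$ and $1<p_0<q_0<\infty$. If $\Psi_\ell(w)\le\Psi_\ell(1)$ for the pair $(p_0,q_0)$, then $\Psi_\ell(w)<\Psi_\ell(1)$ for every other pair $p<q<\infty$ with $p\ge p_0$ and $q\ge q_0$.
\end{lemma}

\begin{proof}
Put $n=\ell+1$, $b=1/(1+\ell w)$ and $c=wb$. Then $b+\ell c=1$ and $c<1/n<b\le1$. We have $\Psi_\ell(w)/\Psi_\ell(1)=D(q)/D(p)$, where
\[
D(r):=\Bigl(\frac{1+b^r+\ell c^r}{1+n^{1-r}}\Bigr)^{1/r}.
\]
By Jensen's inequality, $D>1$ on $(1,\infty)$. Also, $D$ tends to $1$ at both ends of this interval.

For $\rho>1$, the equation $D(r)=\rho$ reads
\[
-\rho^r+1+b^r-n(\rho/n)^r+\ell c^r=0.
\]
The largest base is $\rho$, and only one other term is negative, so there are at most three sign changes. If $c>0$, then $r=0$ is a root. If $c=0$, then $b=1$ and there are at most three distinct bases. In both cases Descartes' rule leaves at most two roots in $(1,\infty)$. It follows that
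\begin{equation}\label{eq:quasi}
D(r_2)>\min\{D(r_1),D(r_3)\},\qquad1<r_1<r_2<r_3,
\end{equation}
since otherwise $D$ would take the value $D(r_2)$ in $(1,r_1]$, at $r_2$, and in $[r_3,\infty)$.

By assumption, $D(q_0)\le D(p_0)$. If $q>q_0$, then \eqref{eq:quasi} for $(p_0,q_0,q)$ gives $D(q)<D(p_0)$. So $D(q)\le D(p_0)$ in all cases. If $p>p_0$, then \eqref{eq:quasi} for $(p_0,p,q)$ gives $D(p)>D(q)$.
\end{proof}

Before turning to the theorems, we record what happens for $q=\infty$. With $b=1-\ell c$ and $c=w/(1+\ell w)$ as above, $\Psi_\ell^{-p}=1+b^p+\ell c^p$. Its derivative in $c$ is $p\ell(c^{p-1}-b^{p-1})$. Hence
\begin{equation}\label{eq:infty}
\Psi_\ell\text{ is strictly increasing on }[0,1]\text{ if }1<p<q=\infty.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:max} for $p>1$]
Let $\ell=d-2$ and $q<\infty$. By Lemma~\ref{lem:maxshape} with equal weights, $M_d(p,q)=\max_{[0,1]}\Psi$. Moreover, up to scaling and permutation, a maximizer $x$ satisfies $|x|=|\uu(w)|$. Since $|x_1|=\sum_{j\ge2}|x_j|$, the zero sum forces $x=\pm\uu(w)$. Letting $q\to\infty$ and using \eqref{eq:infty} gives $M_d(p,\infty)=\Psi(1)$. From now on, $q<\infty$.

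For $p\le2$, Proposition~\ref{prop:onevar}(2) shows that the maximum is attained only at endpoints, unless $\Psi$ is constant. This proves (1). For $p>2$, parts (1) and (2) of the proposition show that the maximum exceeds $\Psi(0)$ and can be attained only at $w_\ell$ or $1$. This is the formula in (3).

For the pair $(2,4)$,
\[
\Psi(1)^4-\Psi(0)^4=\frac{(d-2)(d-3)}{2d(d-1)}\ge0.
\]
So $w=1$ is a maximizer for this pair, and it is the only one if $d\ge4$. Lemma~\ref{lem:monotone} now gives (2) for $q\ge4$.

Next, let $\mathcal H(r):=H(P_{\uu(1),r})$. This is the derivative of $\log\|\uu(1)\|_r$ with respect to $1/r$. Therefore
\begin{equation}\label{eq:integral}
\log\frac{\Psi(1)}{\Psi(0)}=\int_{1/q}^{1/p}\bigl(\log2-\mathcal H(1/t)\bigr)\,\dd t.
\end{equation}
Since $\log\|\uu(1)\|_r$ is convex in $1/r$, the function $\mathcal H$ is nonincreasing. We have
\[
\mathcal H(2)=\log d-\frac{d-2}d\log(d-1).
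\]
The derivative of this expression in $d$ is $\frac1{d(d-1)}-\frac{2\log(d-1)}{d^2}$, which is negative for $d\ge4$. The inequalities $(3/2)^3>2$, $3^6>5^4$ and $(7/2)^7<6^5$ then show, as noted in \cite{HU26}, that $\mathcal H(2)>\log2$ for $3\le d\le6$ and $\mathcal H(2)<\log2$ for $d\ge7$.

If $d\ge7$, then \eqref{eq:integral} gives $\Psi(1)>\Psi(0)$ for each pair $(2,q)$. By (1), $w=1$ is the only maximizer for such a pair. Lemma~\ref{lem:monotone} extends this to all $2\le p<q$, which completes (2).

If $d\le6$, then $\mathcal H(r)>\log2$ for $r$ near $2$. For $2<p<q$ with $q$ close to $2$, we therefore get $\Psi(1)<\Psi(0)<M_d(p,q)$. Finally, the criterion for $d=3$ follows from parts (1) and (5) of Proposition~\ref{prop:onevar}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:min} for $p>1$]
Let $\ell=1/k\le1$. For $q<\infty$, Lemmas~\ref{lem:blocks} and~\ref{lem:minshape} show that $m_d(p,q)=\min_{[0,1]}\Psi$, and that every minimizer is a multiple of a permutation of some $\vv(w)$. Letting $q\to\infty$ and using \eqref{eq:infty} gives $m_d(p,\infty)=\Psi(0)$.

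Let $q<\infty$. If $(d,p,q)=(3,2,4)$, then $\Psi$ is constant and there is nothing to prove. Otherwise, (1) follows from Proposition~\ref{prop:onevar}(4), and (2) follows from Proposition~\ref{prop:onevar}(3). For $1<p<2$, parts (1) and (3) of the proposition show that the minimum is less than $\Psi(0)$ and can be attained only at $w_\ell$ or $1$. This is the formula in (3).

By \eqref{eq:infty} and continuity in $q$, we have $\Psi(0)<\Psi(1)$ for all large $q$. For such finite $q$, the minimum is less than both endpoint values. The criterion for $d=3$ again follows from parts (1) and (5) of Proposition~\ref{prop:onevar}.
\end{proof}

\end{document}
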